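\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false,pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Zl}{\mathbf Z_\ell}
\newcommand{\Ql}{\mathbf Q_\ell}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}

\title[Stable primes of formal tori and jump loci]{Stable primes of formal tori and \texorpdfstring{$\ell$}{l}-adic cohomology jump loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

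\begin{document}

\begin{abstract}
We give short proofs of Li's mixed weight formal linearity theorem, of its rigid form, and of Li's theorem that arithmetic $\ell$-adic jump loci and Fourier--Mellin nonflat loci are quasilinear in mixed positive weights. All three follow from one statement about the completed group algebra of a $\Zl$-lattice over a complete discrete valuation ring of mixed characteristic $(0,\ell)$. If a prime ideal not containing $\ell$ is stable under an automorphism of the lattice with no root of unity among its eigenvalues, then it defines a Galois orbit of torsion translates of a formal subtorus. The proof uses Krull's principal ideal theorem, the Nullstellensatz, and polynomial approximation of continuous functions. The automorphism need not be semisimple, so the arithmetic theorem no longer depends on semisimplicity of Frobenius.
\end{abstract}

\maketitle
\tableofcontents

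\section{Introduction}

A closed subscheme of a formal torus that is preserved by a suitable endomorphism must be linear. De Jong proved this for a scalar power map \cite{Jon00}, and Esnault and Kerz used his result to describe $\ell$-adic cohomology jump loci in pure weight \cite{EK21}. Li recently extended both results to mixed weights \cite{Li26}, settling a conjecture from \cite[Remark~6.3]{EK21}. We give simpler proofs of Li's three theorems, restated as Theorems~\ref{thm:formal}--\ref{thm:arith}, by deducing each of them from Theorem~\ref{thm:primes}.

\medskip
\noindent\textbf{Formal linearity.}
Throughout, $\Lambda$ is a complete discrete valuation ring whose fraction field $K$ has characteristic zero and whose residue field has characteristic $\ell$. For a free $\Zl$-module $\pi$ with basis $e_1,\dots,e_n$, put
\[
R=R_\pi=\Lambda[[\pi]]=\Lambda[[x_1,\dots,x_n]],\qquad q_i=[e_i]=1+x_i,\qquad \mathfrak X_\pi=\Spf(R).
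\]
An endomorphism $g$ of $\pi$ acts on $R$ by $g^\#[\gamma]=[g\gamma]$. An ideal $I$ is \emph{$g$-stable} if $g^\#(I)\subset I$. When $g$ is an automorphism this forces $g^\#(I)=I$, since $R$ is Noetherian.

A submodule $M\subset\pi$ is \emph{primitive} if $\pi/M$ is torsion free. The \emph{formal subtori} of $\mathfrak X_\pi$ are the subgroups $T_M$ with equations $[\gamma]=1$ for $\gamma\in M$, where $M$ is primitive. If $L/K$ is finite and $\zeta:\pi\to\OO_L^\times$ is a character of finite order, the \emph{torsion translate} $\zeta T_M$ has equations $[\gamma]=\zeta(\gamma)$ for $\gamma\in M$. Unions and images are scheme theoretic, so they correspond to intersections and contractions of ideals.

Fix integers $t_1,\dots,t_n\ge1$. Let $U=\operatorname{diag}(\ell^{t_1},\dots,\ell^{t_n})$, and let $\Phi$ be the endomorphism of $\mathfrak X_\pi$ with pullback $U^\#$.

\begin{theorem}[{\cite[Theorem~1.1]{Li26}}]\label{thm:formal}
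Suppose that the closed formal subscheme $Z\subset\mathfrak X_\pi$ is $\Lambda$-flat, reduced, and equidimensional.
\begin{enumerate}
\item There are integers $a>b\ge0$ with $\Phi^a(Z)\subset\Phi^b(Z)$ exactly when, for some finite extension $L/K$, the base change $Z_{\OO_L}$ is a finite union of torsion translates of $\Phi$-stable formal subtori.
\item $Z$ is a $\Phi$-stable formal subtorus exactly when its ideal is prime and some iterate $\Phi^c$, $c\ge1$, maps $Z$ into itself.
\end{enumerate}
\end{theorem}

\medskip
\noindent\textbf{Rigid linearity.}
Let $X_\pi$ be the rigid generic fibre of $\mathfrak X_\pi$, and write $\Phi$ also for its induced endomorphism. An ideal $J\subset R$ defines the closed subspace $Z_J=\Spf(R/J)_\eta$. We call $J$ \emph{$\ell$-saturated} if $R/J$ has no $\ell$-torsion. The \emph{rigid subtori} are the spaces $H_M=(T_M)_\eta$. A closed subspace is \emph{rigid quasilinear} if it becomes a finite union of torsion translates of rigid subtori over a finite extension of $K$. It is \emph{$\Phi$-stable rigid quasilinear} if these subtori can be taken $\Phi$-stable.

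\begin{theorem}[{\cite[Theorem~1.2]{Li26}}]\label{thm:rigid}
Suppose that $J$ is radical and $\ell$-saturated and that $R/J$ is equidimensional.
\begin{enumerate}
\item There are integers $a>b\ge0$ with $\Phi^a(Z_J)\subset\Phi^b(Z_J)$ exactly when $Z_J$ is $\Phi$-stable rigid quasilinear.
\item $Z_J$ is a $\Phi$-stable rigid subtorus exactly when it is irreducible and some iterate $\Phi^c$, $c\ge1$, maps $Z_J$ into itself.
\end{enumerate}
\end{theorem}

\medskip
\noindent\textbf{Arithmetic jump loci.}
Now take $\Lambda=\OO_E$ with $E/\Ql$ finite. Let $X$ be a connected separated scheme of finite type over an algebraically closed field $F$ in which $\ell$ is invertible. Let $\FF\in D^b_c(X,E)$, and let $u:\Gamma_\ell(X)\twoheadrightarrow\pi$ be a surjection, where $\Gamma_\ell(X)$ is the largest torsion free abelian pro-$\ell$ quotient of $\pi_1(X)$. A point $\chi\in X_\pi$ gives a rank one local system $\LL_\chi$ on $X$. For $i\in\mathbf Z$ and $m\ge1$, put
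\begin{align*}
\Sigma^i_m(X,\FF)&=\{\chi\in X_\pi\mid\dim H^i(X,\FF\otimes\LL_\chi)\ge m\},\\
\Sigma^{i,c}_m(X,\FF)&=\{\chi\in X_\pi\mid\dim H^i_c(X,\FF\otimes\LL_\chi)\ge m\},\\
\mathrm{NF}^i(X,\FF)&=\{\chi\in X_\pi\mid H^i(\mathrm{FM}_\pi(X,\FF))\text{ is not flat at }\chi\}.
\end{align*}
The Fourier--Mellin transform $\mathrm{FM}_\pi(X,\FF)$ is a complex of $R[1/\ell]$-modules, recalled in Section~\ref{sec:arith}.

We say that $u$ and $\FF$ are \emph{arithmetic for a common descent} in the following situation. The scheme $X$ has a model over a finitely generated subfield $F_0\subset F$. Its base change $X_0$ to the algebraic closure $\overline F_0\subset F$ carries a complex $\FF_0\in D^b_c(X_0,\overline{\mathbf Q}_\ell)$ that pulls back to $\FF\otimes_E\overline{\mathbf Q}_\ell$. The group $G=\Gal(\overline F_0/F_0)$ fixes the isomorphism class of $\FF_0$ and preserves $\ker(u)\subset\Gamma_\ell(X)=\Gamma_\ell(X_0)$. In particular $G$ acts on $\pi$ and on $V_\pi=\pi[1/\ell]$.

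Suppose that $V_\pi^\vee$ is \emph{mixed with strictly positive weights}, meaning that it has a $G$-stable filtration whose graded pieces are pure of positive integer weights \cite[Section~2]{Jan10}. Take a normal model of $F_0$ on which these pieces are unramified and pure, and let $\sigma\in G$ lift a positive power of geometric Frobenius at a closed point. By the definition of purity, there is a real number $\beta>1$ such that
\begin{equation}\label{eq:weights}
\parbox{.82\textwidth}{each eigenvalue of $\sigma$ on $V_\pi$ is an algebraic number all of whose complex conjugates have the same absolute value $\beta^{-r}$, for an integer $r\ge1$.}
\end{equation}
The roots of an irreducible factor over $\Ql$ of the characteristic polynomial are conjugate over $\mathbf Q$, so they share the same $r$. Grouping the factors by $r$ gives a $\sigma$-stable decomposition $V_\pi=\bigoplus_rV_r$.

\begin{theorem}[{\cite[Theorem~1.3]{Li26}}]\label{thm:arith}
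Let $u$ and $\FF$ be arithmetic for a common descent, with $V_\pi^\vee$ mixed with strictly positive weights. Then the three loci above are closed in $X_\pi$. Let $Z$ be one of them, with its reduced structure.
\begin{enumerate}
\item The subspace $Z$ is rigid quasilinear.
\item Choose any $\sigma$ as above and any lattice $\pi'\supset\pi$ in $V_\pi$ with $\pi'=\bigoplus_r(\pi'\cap V_r)$. Let $\rho:X_{\pi'}\to X_\pi$ be restriction of characters, and let $\Phi_w$ be the endomorphism of $X_{\pi'}$ given by multiplication by $\ell^r$ on $\pi'\cap V_r$. Then $\rho^{-1}(Z)$ is $\Phi_w$-stable rigid quasilinear.
\end{enumerate}
\end{theorem}

The pair $(\sigma,\pi')$ constructed in \cite[Section~5.2]{Li26} is one of the choices allowed in (2).

\medskip
\noindent\textbf{Stable prime ideals.}
Return to an arbitrary $\Lambda$. For a primitive $M\subset\pi$ and a character $\zeta:M\to\overline K^\times$ of finite order, let $\p_{M,\zeta}\subset R$ be the ideal generated by the kernel of the evaluation map $\zeta:R_M\to\overline K$. It defines the union of the Galois conjugates of a torsion translate of $T_M$ (Lemma~\ref{lem:split}).

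\begin{theorem}\label{thm:primes}
Let $\sigma$ be an automorphism of $\pi$ with no root of unity among its eigenvalues. Every $\sigma$-stable prime $\p\subset R$ with $\ell\notin\p$ equals $\p_{M,\zeta}$ for a $\sigma$-stable primitive $M\subset\pi$ and a character $\zeta$ of $M$ of finite order.
\end{theorem}

Here is the idea. Differentiating an equation of $\p$ along the orbits of $\sigma$ gives polynomial relations over $R/\p$ among the logarithms $\log q_i$. If $\p$ has infinitely many zeros, some logarithm is transcendental over $R/\p$, so the leading forms of these relations have a common nontrivial zero. When elements of $R$ are viewed as measures on $\pi$, this says that a sequence of moments vanishes. Polynomial approximation then yields a constant vector field preserving $\p$, and we conclude by induction on the rank.

\medskip
\noindent\textbf{Relation to earlier work.}
In \cite{Li26}, the classification of $U$-stable primes uses differentials, normalization, a Jacobian criterion, integrality of a completed tensor product, and Cartier duality. Theorem~\ref{thm:arith} is then reduced to that classification. The reduction requires a result on ideals in Tate algebras \cite[Proposition~2.1]{EK21}, descent along an isogeny, and semisimplicity of Frobenius on $V_\pi$, which Li obtains from Picard $1$-motives and \cite{Tat66}. We use none of these, nor de Jong's linearity theorem. Theorem~\ref{thm:primes} applies to Frobenius directly.

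For semisimple $\sigma$ and $\Lambda=\OO_E$, quasilinearity of $\sigma$-stable closed subsets is \cite[Theorem~3.4]{EK21} in pure weight and is proved in \cite[Section~5.1]{Li26} in mixed positive weights. Hida treated subschemes stable under an open group of scalars, assuming that torsion points are dense \cite[Lemma~4.1]{Hid14}. We do not know a reference for Theorem~\ref{thm:primes} in general. Its analogue over a field of characteristic $\ell$ is a case of Chai's rigidity theorem \cite[Theorem~4.3]{Cha08}. The plan of extracting from an automorphism a derivation that preserves the prime, and then descending to a smaller subgroup, is Ardakov's, also in characteristic $\ell$ \cite[Theorem~B]{Ard12}. Jones carried it out in characteristic zero under a hypothesis that for abelian groups reads $(\sigma-1)^2=0$ \cite[Section~3]{Jns21}. Interpolating the iterates of $\sigma$ analytically is Skolem's classical device.

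Our contribution is the construction of the derivation in Sections~\ref{sub:log} and~\ref{sub:field}. The deductions in Sections~\ref{sec:formal} and~\ref{sec:arith} reuse known arguments, which we give in full. Lemma~\ref{lem:phi-sigma} runs the grading argument of \cite[Proposition~2.2]{EK21} and \cite[Section~5.1]{Li26} in the opposite direction. The treatment of periodic components, generic fibres, and Galois invariance follows \cite[Sections~3.3, 4.2, and~6.2]{Li26}.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:primes} proves Theorem~\ref{thm:primes}. Section~\ref{sec:formal} deduces Theorems~\ref{thm:formal} and~\ref{thm:rigid}. Section~\ref{sec:arith}, which is independent of Section~\ref{sec:formal}, deduces Theorem~\ref{thm:arith}.

\section{Preliminaries on formal tori}\label{sec:prelim}

The ring $R$ is a complete Noetherian local ring, so all its ideals are closed. The minimal primes of an $\ell$-saturated ideal do not contain $\ell$.

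\subsection{Points and measures}
A \emph{point} of $\mathfrak X_\pi$ will mean a continuous character $\chi:\pi\to1+\mathfrak m_L$, where $L$ is a complete discretely valued extension of $K$, not necessarily finite. We write $f(\chi)\in\OO_L$ for the value of $f\in R$ at $x_i=\chi(e_i)-1$. The map $\log\chi:\pi\to L$ is $\Zl$-linear. We call $\chi$ a \emph{point of} a prime $\p$ if every $f\in\p$ vanishes at $\chi$, and a \emph{generic point} of $\p$ if no other element of $R$ does.

\begin{lemma}\label{lem:generic}
Every prime $\p\subset R$ with $\ell\notin\p$ has a generic point.
\end{lemma}

\begin{proof}
A Noetherian local domain that is not a field is dominated by a discrete valuation ring of its fraction field \cite[Tag~00PH]{Stacks}. Apply this to $R/\p$ and complete. We obtain a local homomorphism $R\to\OO_L$ with kernel $\p$. It is continuous and injective on $\Lambda$, so it is evaluation at a point.
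\end{proof}

Since $R=\varprojlim_k\Lambda[\pi/\ell^k\pi]$, an element $f\in R$ is a $\Lambda$-valued measure on $\pi$, and $[\gamma]$ is the Dirac measure at $\gamma$. Write $\langle f,h\rangle$ for the integral of a continuous function $h:\pi\to L$. It satisfies $|\langle f,h\rangle|\le\sup|h|$. Put $\partial_i=q_i\,\partial/\partial x_i$. For $\omega\in\pi^\vee=\Hom(\pi,\Zl)$, the derivation $\partial_\omega=\sum_i\omega(e_i)\partial_i$ of $R$ sends $[\gamma]$ to $\omega(\gamma)[\gamma]$. We have
\begin{equation}\label{eq:measure}
f(\chi)=\langle f,\chi\rangle,\qquad\langle\partial_\omega f,h\rangle=\langle f,\omega h\rangle.
\end{equation}
Both identities are clear for $f=[\gamma]$ and follow in general by linearity and continuity.

We use the nonarchimedean Weierstrass approximation theorem, due to Dieudonn\'e for $\Ql$ and to Kaplansky in general.

\begin{theorem}[{\cite{Kap50}}]\label{thm:kaplansky}
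Let $S$ be a compact subset of a field $L$ with a nonarchimedean absolute value. Every continuous function $S\to L$ is a uniform limit of polynomials with coefficients in $L$.
\end{theorem}

\subsection{Torsion translates}

\begin{lemma}\label{lem:split}
Let $J=\bigcap_j\p_{M_j,\zeta_j}$ be a finite intersection, and let $L/K$ be a finite extension containing the values of all the $\zeta_j$. Then $\Spf(R/J)_{\OO_L}$ is the union of the torsion translates $(\tau\zeta_j)T_{M_j}$, where $\tau$ ranges over $\Gal(K(\zeta_j)/K)$ and $\zeta_j$ is extended to $\pi$ trivially on a complement of $M_j$.
\end{lemma}

\begin{proof}
Flat base change preserves finite intersections, so we may assume $J=\p_{M,\zeta}$. In a basis adapted to $M$ we have $R=R_M[[x_1,\dots,x_r]]$ and $R/J=\Lambda[\zeta][[x_1,\dots,x_r]]$. The ring $\Lambda[\zeta]\otimes_\Lambda\OO_L$ is free over $\OO_L$, so it embeds in $K(\zeta)\otimes_KL=\prod_\tau L$. Hence $J\OO_L[[\pi]]$ is the intersection of the kernels of the maps $\OO_L[[\pi]]\to\OO_L[[x_1,\dots,x_r]]$ that evaluate $R_M$ at $\tau\zeta$. These kernels define the translates $(\tau\zeta)T_M$.
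\end{proof}

\subsection{Generic fibres}
We recall three properties of the generic fibre from \cite[Lemma~7.1.9 and Section~7.2]{Jon95}. Its formation commutes with finite extensions of $K$. For a finite $R$-algebra $B$, the space $\Spf(B)_\eta$ is finite over $X_\pi$ with sheaf of functions $\OO_{X_\pi}\otimes_RB$. The rigid points $z$ of $X_\pi$ correspond to the maximal ideals $\mathfrak m$ of $R[1/\ell]$, and $R[1/\ell]_{\mathfrak m}\to\OO_{X_\pi,z}$ induces an isomorphism on completions.

\begin{lemma}\label{lem:rigid}
Let $I,J\subset R$ be $\ell$-saturated ideals.
\begin{enumerate}
\item $Z_J\subset Z_I$ if and only if $I\subset J$.
\item $Z_{I\cap J}=Z_I\cup Z_J$.
\item $\Phi(Z_J)=Z_{J'}$, where $J'=(U^\#)^{-1}(J)$ is again $\ell$-saturated.
\item If $J$ is radical, then $Z_J$ is reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal sheaf of $Z_J$ is $J\OO_{X_\pi}$, and the maps $R[1/\ell]_{\mathfrak m}\to\OO_{X_\pi,z}$ are faithfully flat. Thus $Z_J\subset Z_I$ is equivalent to $I[1/\ell]\subset J[1/\ell]$, which gives (1). Flat base change preserves the kernels of $R\to R/I\times R/J$ and of the finite map $U^\#:R\to R/J$, which gives (2) and (3). Finally, a reduced local ring of the excellent ring $R/J$ has reduced completion, which gives (4).
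\end{proof}

\section{Prime ideals stable under an automorphism}\label{sec:primes}

In this section $\p\subset R$ is a prime with $\ell\notin\p$. Put $A=R/\p$ and $\kappa=\Frac(A)$.

\subsection{A transcendental logarithm}\label{sub:log}
The following lemma generalizes the fact that $\log(1+x)$ has too many zeros to be algebraic over $\Lambda[[x]]$. For $Q\in A[T]$ and a point $\chi$ of $\p$, we write $Q(\chi,T)$ for the result of evaluating the coefficients at $\chi$.

\begin{lemma}\label{lem:log}
If $\dim A\ge2$, there is $\gamma\in\pi$ such that no nonzero $Q\in A[T]$ satisfies $Q(\chi,\log\chi(\gamma))=0$ at all points $\chi$ of $\p$.
\end{lemma}

\begin{proof}
The height one primes $\mathfrak P\subset A$ containing $\ell$ form a finite nonempty set. For each of them, consider the closed subgroup $\{\gamma\in\pi\mid[\gamma]\equiv1\bmod\mathfrak P\}$. It is primitive because $A/\mathfrak P$ is a domain of characteristic $\ell$, and it is proper because $\mathfrak P$ is not maximal. It therefore has rank less than $n$. Choose $\gamma$ outside all these subgroups.

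Suppose that $Q\ne0$ has the stated vanishing property. Choose $t\in\ell^2\mathbf Z$ with $Q(t)\ne0$ in the domain $A$. Put $z=\exp(-t)[\gamma]\in A$, and for $k\ge0$ put
\[
c_k=1+z^{\ell^k}+\dots+z^{(\ell-1)\ell^k}\equiv([\gamma]-1)^{(\ell-1)\ell^k}\pmod{\ell A}.
\]
Then $c_k$ is a nonunit lying in no $\mathfrak P$. By Krull's principal ideal theorem it lies in a height one prime $\mathfrak q_k\subset A$, and necessarily $\ell\notin\mathfrak q_k$. In $A/\mathfrak q_k$ the element $z$ is a root of unity of exact order $\ell^{k+1}$, so the $\mathfrak q_k$ are distinct. At a generic point $\chi$ of $\mathfrak q_k$ we have $\log z(\chi)=0$, that is, $\log\chi(\gamma)=t$. Hence $Q(\chi,t)=0$, and $Q(t)\in\mathfrak q_k$ for every $k$. This is impossible, since a nonzero element of a Noetherian domain lies in only finitely many height one primes.
\end{proof}

\subsection{A constant vector field}\label{sub:field}

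\begin{proposition}\label{prop:field}
Let $\sigma$ be as in Theorem~\ref{thm:primes}. If $\p$ is $\sigma$-stable and $\dim A\ge2$, then $\partial_\omega(\p)\subset\p$ for some nonzero $\omega\in\pi^\vee$.
\end{proposition}

\begin{proof}
Replacing $\sigma$ by a power, assume $\sigma\equiv1\bmod\ell^2$. Then $\sigma=\exp(N)$ with $N\in\ell^2\operatorname{End}(\pi)$. The map $N$ is injective because $\sigma$ fixes no nonzero vector.

\smallskip
\noindent\textit{Step 1. Differentiation along orbits.}
Introduce variables $y_1,\dots,y_n$, and for $\gamma=\sum_i\gamma_ie_i$ write $y(\gamma)=\sum_i\gamma_iy_i$. For $P\in R[y]$, a point $\chi$, and a linear map $v:\pi\to L$, let $P(\chi,v)$ be the value of $P$ at $\chi$ and $y_i=v(e_i)$. Define an ideal and a derivation of $R[y]$ by
\[
\mathcal I=\{P\mid P(\chi,\log\chi)=0\text{ for all points }\chi\text{ of }\p\},
\qquad
\xi=\sum_iy(Ne_i)\Bigl(\partial_i+\frac{\partial}{\partial y_i}\Bigr).
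\]
We claim that $\xi(\mathcal I)\subset\mathcal I$. Let $\chi$ be a point of $\p$ and put $\lambda=\log\chi$. For every integer $s\ge1$, the character $\chi_s=\chi\circ\sigma^s=\chi\circ\exp(sN)$ is again a point of $\p$. Since $\chi=\exp\lambda$ near $0\in\pi$, as $s\to0$ $\ell$-adically we have
\[
\chi_s(e_i)=\chi(e_i)\bigl(1+s\lambda(Ne_i)\bigr)+O(s^2),\qquad
\log\chi_s(e_i)=\lambda(e_i)+s\lambda(Ne_i)+O(s^2).
\]
For $P\in\mathcal I$, Taylor's formula gives $0=P(\chi_s,\log\chi_s)=s\,(\xi P)(\chi,\lambda)+O(s^2)$. This proves the claim. In particular,
\begin{equation}\label{eq:relations}
\xi^jf\in\mathcal I\qquad(f\in\p,\ j\ge0).
\end{equation}

\smallskip
\noindent\textit{Step 2. A common zero of the leading forms.}
The operator $\delta=\sum_iy(Ne_i)\partial_i$ is homogeneous of degree one in $y$, and $\xi-\delta$ is homogeneous of degree zero. So for $f\in R$, the polynomial $\delta^jf$ is a form of degree $j$, and $\xi^jf-\delta^jf$ has degree less than $j$. We claim that the images in $\kappa[y]$ of the forms $\delta^jf$, for $f\in\p$ and $j\ge0$, have a common zero $v\ne0$ in $\overline\kappa^{\,n}$.

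Suppose not. By the Nullstellensatz, every monomial $\mu$ of sufficiently large degree $d$ is a finite sum $\sum_kg_k\,\delta^{j_k}f_k$, with $f_k\in\p$ and $g_k\in\kappa[y]$ homogeneous of degree $d-j_k$. Then $\mu-\sum_kg_k\,\xi^{j_k}f_k$ has degree less than $d$. By \eqref{eq:relations} and induction on $d$, the algebra $\kappa[y]/\mathcal I\kappa[y]$ is finite dimensional over $\kappa$. Each $y(\gamma)$ therefore satisfies a nonzero polynomial equation in this algebra. Clearing denominators gives, for every $\gamma\in\pi$, a nonzero $Q\in A[T]$ such that $Q(y(\gamma))$ lies in the image of $\mathcal I$ in $A[y]$. This contradicts Lemma~\ref{lem:log}.

\smallskip
\noindent\textit{Step 3. Polynomial approximation.}
Let $\chi$ be a generic point of $\p$ with values in $L$, so that $\kappa$ embeds in $L$. After a finite extension of $L$, we may regard $v$ as a linear map $\pi\to L$. The map $\psi=v\circ N$ is nonzero because $N\pi$ has finite index in $\pi$. By \eqref{eq:measure},
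\[
\langle f,\psi^j\chi\rangle=(\delta^jf)(\chi,v)=0\qquad(f\in\p,\ j\ge0).
\]
The module $\pi/\ker\psi$ is nonzero and free, so some nonzero $\omega\in\pi^\vee$ vanishes on $\ker\psi$. Since $\pi/\ker\psi$ is compact, $\psi$ maps it homeomorphically onto $\psi(\pi)\subset L$. Thus $\omega$ is a continuous function of $\psi$, and by Theorem~\ref{thm:kaplansky} it is a uniform limit of polynomials in $\psi$. It follows that
\[
(\partial_\omega f)(\chi)=\langle f,\omega\chi\rangle=0\qquad(f\in\p).
\]
As $\chi$ is generic, $\partial_\omega f\in\p$.
\end{proof}

\subsection{Classification of stable prime ideals}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
We use induction on $n$. We have $\dim A\ge1$ because $\ell$ is a nonzero nonunit of $A$.

Suppose first that $\dim A=1$, as is the case when $n=0$. Then $A/\ell A$ has finite length over $\Lambda$, so $A$ is finite over $\Lambda$ by completeness. The automorphism of the finite extension $\kappa/K$ induced by $\sigma^\#$ has finite order, say $k$. The character $\zeta:\pi\to\kappa^\times$, $\gamma\mapsto[\gamma]\bmod\p$, is therefore trivial on $(\sigma^k-1)\pi$. This subgroup has finite index by the hypothesis on the eigenvalues. So $\zeta$ has finite order, and $\p=\p_{\pi,\zeta}$.

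Now suppose that $\dim A\ge2$, and let $\Theta=\{\omega\in\pi^\vee\mid\partial_\omega(\p)\subset\p\}$. This submodule is nonzero by Proposition~\ref{prop:field} and primitive because $\ell\notin\p$. It is $\sigma$-stable because $\sigma^\#\partial_\omega(\sigma^\#)^{-1}=\partial_{\omega\circ\sigma^{-1}}$. Its annihilator $\pi_0\subset\pi$ is thus primitive, $\sigma$-stable, and of rank less than $n$. Choose the basis of $\pi$ so that the first $r$ vectors of the dual basis span $\Theta$. Then $R=R_{\pi_0}[[x_1,\dots,x_r]]$.

The ideal $\p$ is preserved by $\partial/\partial x_i=q_i^{-1}\partial_i$ for $i\le r$. Since $A$ has no $\mathbf Z$-torsion, $\p$ is also preserved by the divided derivatives $D_\nu=\frac1{\nu!}(\partial/\partial x)^\nu:R\to R$ for $\nu\in\mathbf N^r$. For $g\in\p$, Taylor's formula and the closedness of $\p$ give
\[
g|_{x_1=\dots=x_r=0}=\sum_{\nu\in\mathbf N^r}(-x)^\nu D_\nu g\in\p.
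\]
Taking $g=D_\nu f$ shows that every coefficient of $f\in\p$, as a series in $x_1,\dots,x_r$, lies in $\p_0=\p\cap R_{\pi_0}$. Hence $\p=\p_0R$. The prime $\p_0$ is $\sigma$-stable and does not contain $\ell$. By induction it is generated by $\ker(\zeta:R_M\to\overline K)$ for a $\sigma$-stable primitive $M\subset\pi_0$ and a character $\zeta$ of finite order. Then $M$ is primitive in $\pi$, and $\p=\p_{M,\zeta}$.
\end{proof}

\section{Mixed weight formal and rigid linearity}\label{sec:formal}

In this section let $\varphi=U^\#$ and $\n=(x_1,\dots,x_n)$, and put
\[
\sigma=\operatorname{diag}(\alpha^{t_1},\dots,\alpha^{t_n}),\qquad\alpha=1+\ell.
\]
For every $j\ge1$ the automorphism $\sigma^j$ satisfies the hypothesis of Theorem~\ref{thm:primes}, and $U$ is a polynomial in $\sigma^j$ over $\Ql$. Consequently, if a primitive submodule $M$ is $\sigma^j$-stable, then $U(M)\subset M$ and $T_M$ is $\Phi$-stable.

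\subsection{From the power map to an automorphism}

\begin{lemma}\label{lem:phi-sigma}
Let $\p\subset R$ be a prime with $\ell\notin\p$ and $\varphi^c(\p)\subset\p$ for some $c\ge1$. Then $\p\subset\n$, and $\p$ is $\sigma$-stable.
\end{lemma}

\begin{proof}
Since $\varphi^k(x_i)\to0$ as $k\to\infty$, the iterates $\varphi^{ck}(f)$ of an element $f\in\p$ converge to its constant term. That term lies in $\p\cap\Lambda=0$, so $\p\subset\n$.

For $k\ge1$, the monomials $\prod_i(\log q_i)^{\nu_i}$ of degree less than $k$ form a $K$-basis of $R_\n/\n^kR_\n=K[x]/(x)^k$. On such a monomial $\varphi^c$ acts by $\ell^{cd}$ and $\sigma^\#$ acts by $\alpha^d$, where $d=\sum_it_i\nu_i$. By Lagrange interpolation, $\sigma^\#$ acts on this space as a polynomial in $\varphi^c$, so it preserves the image of $\p R_\n$. Krull's intersection theorem now gives
\[
\sigma^\#(\p)\subset R\cap\bigcap_{k\ge1}(\p R_\n+\n^kR_\n)=R\cap\p R_\n=\p.\qedhere
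\]
\end{proof}

\subsection{The two criteria}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Let $J$ be the ideal of $Z$. For any ideal $I$ put $I_k=(\varphi^k)^{-1}(I)$, so that $J_k$ defines $\Phi^k(Z)$. The homomorphism $\varphi$ is finite, since $R$ is free over $R_{U\pi}$ on coset representatives. On primes, the map $\p\mapsto\p_k$ therefore has finite fibres and preserves the dimension of the quotient.

(1) Suppose that $J_b\subset J_a$ with $a>b\ge0$, and let $\p$ be a minimal prime of $J$. For $k=b+j(a-b)$ with $j\ge0$, we have $J_b\subset J_k\subset\p_k$. So $\p_k$ contains $\p'_b$ for some minimal prime $\p'$ of $J$, and $\p_k=\p'_b$ by equidimensionality. There are finitely many $\p'$, so $\p_k=\p_{k+c}$ for some $k\ge0$ and $c\ge1$. Then $\varphi^c(\p_k)\subset\p_k$, and $\p_k$ is $\sigma$-stable by Lemma~\ref{lem:phi-sigma}.

Since $\sigma^\#$ commutes with $\varphi$, it permutes the finitely many primes $\mathfrak q$ with $\mathfrak q_k=\p_k$. Hence $\p$ is stable under a positive power of $\sigma$. By Theorem~\ref{thm:primes}, $\p=\p_{M,\zeta}$ with $T_M$ a $\Phi$-stable subtorus. As $J$ is the intersection of its minimal primes, Lemma~\ref{lem:split} gives the decomposition.

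Conversely, let $Z_{\OO_L}=\bigcup_j\zeta_jT_j$ with $\Phi(T_j)\subset T_j$. For large $k$ the map $\Phi^k$ kills every $\zeta_j$, and then
\[
\Phi^{k+1}(Z_{\OO_L})=\bigcup_j\Phi^{k+1}(T_j)\subset\bigcup_j\Phi^k(T_j)=\Phi^k(Z_{\OO_L}).
\]
Intersecting the ideals with $R$ and using $J\OO_L[[\pi]]\cap R=J$ gives $\Phi^{k+1}(Z)\subset\Phi^k(Z)$.

(2) Suppose that $J$ is prime and $\varphi^c(J)\subset J$. By Lemma~\ref{lem:phi-sigma} and Theorem~\ref{thm:primes}, $J=\p_{M,\zeta}\subset\n$ with $T_M$ a $\Phi$-stable subtorus. The identity then lies on one of the translates in Lemma~\ref{lem:split}, so $\zeta=1$ and $Z=T_M$. The converse holds because a subtorus has a power series ring as its coordinate ring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Apply Lemma~\ref{lem:rigid} over $\Lambda$ and over each $\OO_L$. It shows that, on flat closed formal subschemes, the generic fibre preserves and detects inclusions and commutes with finite unions and with images under $\Phi$. Each condition in (1) is therefore equivalent to the corresponding condition on $\Spf(R/J)$, and Theorem~\ref{thm:formal}(1) applies.

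For (2), $Z_J$ is the union of the $Z_\p$ over the minimal primes $\p$ of $J$. If it is irreducible, then it equals one $Z_\p$, so $J=\p$ and Theorem~\ref{thm:formal}(2) applies. Conversely, a rigid subtorus is an open polydisc and hence is irreducible.
\end{proof}

\section{Arithmetic cohomology jump loci}\label{sec:arith}

We return to the setting of Theorem~\ref{thm:arith}, with $\sigma\in G$ as in \eqref{eq:weights}.

\subsection{Frobenius stable defining ideals}
Let $\mathfrak m_R$ be the maximal ideal of $R=\OO_E[[\pi]]$, and let $\LL_\pi$ be the rank one $R$-local system on $X$ with character $\pi_1(X)\to\pi\to R^\times$. For an $\OO_E$-lattice $\FF^\circ$ of $\FF$, the Fourier--Mellin transform is
\[
\mathrm{FM}_\pi(X,\FF)=\Bigl(R\varprojlim_kR\Gamma\bigl(X,\FF^\circ\otimes^{\mathbf L}_{\OO_E}\LL_\pi/\mathfrak m_R^k\bigr)\Bigr)[1/\ell].
\]
It does not depend on the lattice. We use the finiteness and base change theorems for adic cohomology \cite{Eke90}, in the form of \cite[Proposition~4.1(1),~(2)]{EK21}: the derived limit has bounded coherent cohomology, and its formation commutes with passage to quotient rings of $R$. Since $R$ is regular local, $C=\mathrm{FM}_\pi(X,\FF)$ is thus represented by a bounded complex of finite free $R[1/\ell]$-modules. At a rigid point $\chi$ with residue field $\kappa(\chi)$ we have
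\begin{equation}\label{eq:fibre}
C\otimes^{\mathbf L}\kappa(\chi)\simeq R\Gamma(X,\FF\otimes\LL_\chi).
\end{equation}

\begin{proposition}\label{prop:loci}
Each of the three loci is closed in $X_\pi$. With its reduced structure, it equals $Z_J$ for a radical, $\ell$-saturated, $\sigma$-stable ideal $J\subset R$.
\end{proposition}

\begin{proof}
Let $Y\subset\Spec R[1/\ell]$ be either the set of primes $\mathfrak q$ with $\dim H^i(C\otimes^{\mathbf L}\kappa(\mathfrak q))\ge m$ or the set of primes at which $H^i(C)$ is not flat. The first set is closed by semicontinuity, and the second because a finite module has an open free locus. Let $J=\bigcap_{\mathfrak q\in Y}(\mathfrak q\cap R)$, a radical $\ell$-saturated ideal. By \eqref{eq:fibre} and Lemma~\ref{lem:rigid}(4), $Z_J$ is $\Sigma^i_m(X,\FF)$ or $\mathrm{NF}^i(X,\FF)$, respectively, with its reduced structure.

We show that $\sigma$ preserves $Y$. A finite extension of $E$ replaces $Y$ by its preimage under a faithfully flat $\sigma$-equivariant map. We may therefore assume that $\FF_0$, its identification with $\FF$ on $X$, and an isomorphism $\sigma^*\FF_0\simeq\FF_0$ are defined over $E$. Cohomology with $\ell$-power torsion coefficients is unchanged by the extension $F/\overline F_0$ \cite[Arcata, V, Corollary~3.3]{Del77}, so $C$ can be computed on $X_0$. Pullback by the automorphism $\sigma$ of the scheme $X_0$ preserves cohomology and fixes $\FF_0$. It twists the $R$-module structure of $\LL_\pi$ by $\sigma^\#$ or its inverse, according to the convention for the action on $\pi$. Hence $C$ is isomorphic to its twist by $\sigma^\#$, and $Y$ and $J$ are $\sigma$-stable.

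For compact supports, Verdier duality identifies the dual of $H^i_c(X,\FF\otimes\LL_\chi)$ with $H^{-i}(X,\mathbf D\FF\otimes\LL_{\chi^{-1}})$. So $\Sigma^{i,c}_m(X,\FF)$ is the image of $\Sigma^{-i}_m(X,\mathbf D\FF)$ under the automorphism induced by $-1$ on $\pi$. This automorphism commutes with $\sigma$, and $\mathbf D\FF$ is arithmetic for the same descent. The case already treated therefore applies.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
(1) Write $Z=Z_J$ as in Proposition~\ref{prop:loci}. Some power $\sigma^k$ with $k\ge1$ fixes every minimal prime of $J$. By \eqref{eq:weights}, no eigenvalue of $\sigma^k$ is a root of unity. Theorem~\ref{thm:primes} and Lemmas~\ref{lem:split} and~\ref{lem:rigid}(2) give a finite extension $L/E$ and a finite decomposition
\[
Z_L=\bigcup_j\zeta_jH_{M_j},
\]
in which each $\zeta_j$ is torsion and each $M_j\subset\pi$ is primitive and $\sigma^k$-stable.

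(2) The ring $R_{\pi'}$ is finite free over $R_\pi$, so pullback by $\rho$ preserves finite unions. It suffices to treat one translate $\zeta H_M$ from (1). Put $M'=\pi'\cap M[1/\ell]$, which is primitive in $\pi'$. Choose a basis $(e'_i)$ of $M'$ and integers $a_i\ge0$ such that $(\ell^{a_i}e'_i)$ is a basis of $M$. Then $\rho^{-1}(\zeta H_M)$ has equations
\[
[e'_i]^{\ell^{a_i}}=\zeta(\ell^{a_i}e'_i).
\]
After enlarging $L$, each equation splits into distinct linear factors whose roots are $\ell$-power roots of unity. So $\rho^{-1}(\zeta H_M)$ is a finite disjoint union of torsion translates of $H_{M'}$.

By \eqref{eq:weights}, $\sigma^k$ has no common eigenvalue on two different summands $V_r$. The projections onto the $V_r$ are therefore polynomials in $\sigma^k$, and they preserve $M[1/\ell]$. Hence the map acting by $\ell^r$ on each $V_r$ preserves both $M[1/\ell]$ and $\pi'$. It preserves their intersection $M'$, so $H_{M'}$ is $\Phi_w$-stable.
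\end{proof}

\end{document}
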